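\documentclass[a4paper,UKenglish,cleveref,thm-restate]{lipics-v2021}

\hideLIPIcs
\nolinenumbers

\title{Hamiltonian-transitive Cayley graphs of abelian groups of odd order: a short proof}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\titlerunning{Hamiltonian-transitive Cayley graphs of odd order}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc{Mathematics of computing~Graph theory}
\keywords{Hamiltonian cycle, Cayley graph, graph automorphism}

\newcommand{\mH}{\mathcal{H}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Cay}{Cay}

\usepackage{tikz}
\tikzstyle{vertex}=[circle, draw, fill=white, inner sep=0pt, minimum size=2mm]

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of a theorem of Baligács, Brenner, Lutz, and Volk: among the Cayley graphs of abelian groups of odd order, only cycles and complete graphs have a unique Hamiltonian cycle up to automorphisms.
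To show this, we mark a vertex of a Hamiltonian cycle if its two neighbors on the cycle have an even number of common neighbors in the graph.
Comparing the marks on a few explicit cycles shows that the difference set of the generating set is very small, and the theorem follows.
The proof is self-contained and needs no computer verification.
\end{abstract}


\section{Introduction}

Two well-known conjectures predict that symmetric graphs are rich in Hamiltonian cycles.
According to the \emph{Lovász Conjecture}~\cite{Lov70}, connected vertex-transitive graphs are Hamiltonian, with five known exceptions.
\emph{Sheehan's Conjecture}~\cite{She75} would imply that a regular Hamiltonian graph of degree at least three always has a second Hamiltonian cycle.
Both hold for Cayley graphs of abelian groups.
However, the second cycle might be just a symmetric copy of the first.
To find out when all Hamiltonian cycles arise in this way, Baligács, Brenner, Lutz, and Volk~\cite{BBLV} introduced the following class.

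\begin{definition}
A graph $G$ is \emph{Hamiltonian-transitive} if its Hamiltonian cycles, viewed as edge sets, form exactly one orbit under $\Aut(G)$. We write $\mH$ for the class of these graphs.
\end{definition}

\paragraph*{Our results}

We give a new proof of the main theorem of~\cite{BBLV}, which is Theorem~2 there.
As in that paper, a Cayley graph $\Cay(\Gamma,S)$ is always formed from a finite group $\Gamma$ and a generating set $S$ with $S=-S$ and $0\notin S$.
We write $C_n$ for the cycle and $K_n$ for the complete graph of order $n$.

\begin{restatable}{theorem}{thmmain}\label{thm:main}
Let $\Gamma$ be an abelian group of odd order $n\geq 3$.
A Cayley graph $G=\Cay(\Gamma,S)$ lies in $\mH$ if and only if it is isomorphic to $C_n$ or $K_n$.
\end{restatable}

The idea is to count how often a Hamiltonian cycle changes direction.
Automorphisms need not preserve changes of direction, so we count only certain ones, called \emph{corners}, which can be recognized from the graph alone (\cref{lem:corner}).
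Moving a detour along a cycle, or reversing a segment, has a simple effect on the corners.
For $G\in\mH$, this forces the difference of any two distinct elements of $S$ to be twice an element of $S$ (\cref{lem:outside,lem:difference}).
Hence there are at most $|S|+1$ differences, and a pigeonhole argument finishes the proof.

\paragraph*{Related work}

To our knowledge, the only earlier proof of \cref{thm:main} is the one in~\cite{BBLV}.
It uses the prime factorization and the automorphisms of Cartesian products, as well as results of Gregor, Merino, and Mütze~\cite{GMM24} on rotationally symmetric Hamiltonian cycles.
It then splits the graph into layers and distinguishes cases by their number, size, and structure.
Groups of order at most~16 and two groups of order~27 are checked by computer.
From this proof we keep the idea of using cosets as layers and routing a family of cycles through them.
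We need neither Cartesian products nor rotations nor the computation.

Several of our ingredients are known in other contexts, and we reprove them in the form we need.
The parity count in \cref{lem:corner} is the case of the prime~2 in the argument for Schur's multiplier theorem (see~\cite[\S23]{Wie64}).
We take it from Morris~\cite[Lemma~2.2]{Mor20}, who applies it to bipartite double covers.
That Cayley graphs of abelian groups are Hamiltonian is classical (see~\cite{CQ81,WG84}), and \cref{lem:family} adapts a standard construction.
The segment reversal in \cref{lem:difference} is also standard.
It is applied to cyclic groups in~\cite{BBLV}, and by Miraftab and Morris~\cite{MM23} in their proof of the result of Šajna and Wagner that Sheehan's Conjecture holds for vertex-transitive graphs.
The final pigeonhole step is the usual argument for Freiman's theorem on sets of doubling less than $3/2$~\cite{Fre73}.
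Our contribution is the use of corners as an invariant of Hamiltonian cycles, and the comparison of cycles that turns Hamiltonian transitivity into small doubling.


\section{Cayley graphs of abelian groups}

This section contains the proof of \cref{thm:main}.
We first define the invariant, then construct the cycles, and finally compare them.

\subsection{Preliminaries}

Throughout, $\Gamma$ is an additively written abelian group of odd order $n\geq 3$, and $G=\Cay(\Gamma,S)$.
We set $2S:=\{2s: s\in S\}$, which should not be confused with the sumset $S+S$.
Since $n$ is odd, $x\mapsto 2x$ is an automorphism of $\Gamma$.
Thus $2S$ is an inverse-closed generating set of size $|S|$.

The \emph{steps} of a walk $(v_0,\dots,v_m)$ in $G$ are the elements $s_i:=v_i-v_{i-1}\in S$.
They determine the walk up to translation, and we denote it by $[s_1,\dots,s_m]$.
In a sequence of steps, $s^j$ stands for $j\geq 0$ consecutive copies of $s$.

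\begin{definition}[Corner]
A vertex is a \emph{corner} of a Hamiltonian cycle $C$ of $G$ if its two neighbors on $C$ have an even number of common neighbors in $G$.
We denote the number of corners of $C$ by $c(C)$.
\end{definition}

An automorphism of $G$ that takes $C$ to $C'$ takes the corners of $C$ exactly to the corners of $C'$. This has the following consequence.

\begin{observation}\label{obs:invariant}
If $G\in\mH$, then all Hamiltonian cycles of $G$ have the same number of corners, and either all or none of them have three consecutive vertices that are corners.
\end{observation}

Next, we show that corners can be read off from the steps.

\begin{lemma}\label{lem:corner}
Suppose that a Hamiltonian cycle enters $v$ with step $s$ and leaves it with step $t$.
Then $v$ is a corner if and only if $s+t\notin 2S$.
In particular, $v$ is not a corner if $s=t$.
\end{lemma}

\begin{proof}
The common neighbors of $v-s$ and $v+t$ correspond bijectively to the pairs $(s',t')\in S\times S$ with $s'+t'=s+t$.
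Swapping the two entries shows that the number of such pairs with $s'\neq t'$ is even.
As doubling is injective, there is exactly one such pair with $s'=t'$ if $s+t\in 2S$, and there is none otherwise.
\end{proof}

\subsection{A family of Hamiltonian cycles}

We now construct Hamiltonian cycles that differ only in the position of one detour (see \cref{fig:family}).

\begin{lemma}\label{lem:family}
Let $a\in S$ have order $k$, and let $b\in S\setminus\langle a\rangle$.
Then there is a sequence $W$ of steps such that, for every $j\in\{0,\dots,k-2\}$,
\[
C^{(j)}:=[\,b,\ a^j,\ b,\ (-a)^{k-1},\ -b,\ a^{k-2-j},\ -b,\ W\,]
\]
is a Hamiltonian cycle of $G$.
\end{lemma}

\begin{proof}
Call the cosets of $\langle a\rangle$ \emph{layers}.
First, we find a path that meets every layer exactly once and ends with the steps $b,b$.
The order $m$ of $b$ modulo $\langle a\rangle$ is odd and not~1, so $m\geq 3$.
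The path $P=(0,-b,\dots,-(m-1)b)$ consists of one vertex from each layer in the subgroup $\Lambda=\langle a,b\rangle$.
If $\Lambda\neq\Gamma$, choose $s\in S\setminus\Lambda$ and let $r$ be its order modulo $\Lambda$.
Traverse $P,P+s,\dots,P+(r-1)s$ alternately forwards and backwards, joining them by steps $s$.
This extends $P$ to a path with the same property for the larger subgroup $\Lambda+\langle s\rangle$.
We repeat this until we reach $\Gamma$ and then reverse the path.

Let $L_1,\dots,L_l$ be the layers in the order of this path, and let $s_1,\dots,s_{l-1}$ be its steps.
Then $L_{i+1}=L_i+s_i$ and $s_{l-2}=s_{l-1}=b$.
Start with the cycle $[a^k]$ on $L_1$.
For $i=1,\dots,l-1$, pick any step $e\in\{a,-a\}$ of the current cycle inside $L_i$ and replace it by the detour
\[
s_i,\ (-e)^{k-1},\ -s_i.
\]
Since $-(k-1)e=e$, this gives a cycle with vertex set $L_1\cup\dots\cup L_{i+1}$.
It has steps $-e$ inside $L_{i+1}$, so the process can continue.
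Just before the last replacement, the cycle has the form $[b,a^{k-1},-b,W]$ in one of its two orientations, where the steps $a^{k-1}$ traverse $L_{l-1}$.
Picking the $(j+1)$-st of these steps for the last replacement yields $C^{(j)}$.
\end{proof}

\begin{figure}
\centering
\begin{tikzpicture}[scale=0.7]
\foreach \j/\sh in {0/0,1/6,3/12}{
  \begin{scope}[xshift=\sh cm]
    \draw[gray] (0,0) grid (4,2);
    \draw[blue, very thick] (0,0) -- (0,1) -- (\j,1) -- (\j,2) -- (0,2)
      to[bend left=25] (4,2) -- (\j+1,2) -- (\j+1,1) -- (4,1) -- (4,0);
    \draw[blue, very thick, dashed] (4,0) -- (0,0);
    \foreach \x in {0,...,4}{
      \foreach \y in {0,1,2}{ \node[vertex] at (\x,\y) {}; }
    }
    \node at (2,-0.7) {$C^{(\j)}$};
  \end{scope}
}
\foreach \x in {6,7,12,15}{ \node[vertex, fill=black] at (\x,1) {}; }
\foreach \x in {1,4,8,10}{ \node[vertex, fill=orange] at (\x,1) {}; }
\end{tikzpicture}
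\caption{Three of the cycles from \cref{lem:family} for $k=5$ and three layers. The step $a$ points right, $b$ points up, and $W$ is dashed. The black vertices are corners exactly if $a+b\notin 2S$, and the orange ones exactly if $a-b\notin 2S$.}
\label{fig:family}
\end{figure}

In particular, every Cayley graph of an abelian group of odd order $n\geq 3$ is Hamiltonian: for any $a\in S$, either \cref{lem:family} applies, or $\langle a\rangle=\Gamma$ and $[a^n]$ is a Hamiltonian cycle.

\subsection{Hamiltonian-transitive Cayley graphs}

We turn to the classification, which we recall for convenience.

\thmmain*

The main task is to show that $G\in\mH$ implies $S-S\subseteq 2S\cup\{0\}$.
We start with two generators to which \cref{lem:family} applies.

\begin{lemma}\label{lem:outside}
Let $G\in\mH$ and $a,b\in S$ with $b\notin\langle a\rangle$. Then $a+b\in 2S$.
\end{lemma}

\begin{proof}
Let $k\geq 3$ be the order of $a$.
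Set $p:=0$ if $a+b\in 2S$ and $p:=1$ otherwise, and define $q$ in the same way for $a-b$.
We count the corners of $C^{(j)}$ using \cref{lem:corner}.
The interior of the segment $b,a^j,b$ contains $2p$ corners if $j>0$, and none if $j=0$.
The interior of the segment $-b,a^{k-2-j},-b$ contains $2q$ corners if $j<k-2$, and none if $j=k-2$.
The remaining pairs of consecutive steps do not depend on $j$.
Hence there is a constant $c_0$ with
\[
c(C^{(j)})=c_0+
\begin{cases}
2q & \text{if } j=0,\\
2p+2q & \text{if } 0<j<k-2,\\
2p & \text{if } j=k-2.
\end{cases}
\]
By \cref{obs:invariant}, we have $p=q$. If $k>3$, the middle case occurs and we get $p=0$, as desired.

It remains to exclude that $k=3$ and $p=q=1$.
In this case, the first four steps $b,a,b,-a$ of $C^{(1)}$ give three consecutive corners.
The Cayley graph of $\Gamma/\langle a\rangle$ with respect to the image of $S\setminus\langle a\rangle$ has odd order $l\geq 3$, so it has a Hamiltonian cycle.
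Lift its steps to $t_1,\dots,t_l\in S$, so that $t_1+\dots+t_l\in\langle a\rangle$.
For $a_1,\dots,a_l\in\{a,-a\}$, consider the walk
\[
[\,a_1,a_1,t_1,\ a_2,a_2,t_2,\ \dots,\ a_l,a_l,t_l\,].
\]
It exhausts the cosets of $\langle a\rangle$ one after another and ends in its initial coset.
As $2a_1+2a_2$ can take each of the three values in $\langle a\rangle$, we can choose the $a_i$ so that the walk is closed.
It is then a Hamiltonian cycle on which every third vertex lies between two equal steps.
Thus it has no three consecutive corners, contradicting \cref{obs:invariant}.
\end{proof}

Reversing a segment now takes care of all remaining pairs of generators.

\begin{lemma}\label{lem:difference}
Let $G\in\mH$ and let $a,b\in S$ be distinct. Then $b-a\in 2S$.
\end{lemma}

\begin{proof}
If $b\notin\langle a\rangle$, apply \cref{lem:outside} to $-a$ and $b$.
If $b=-a$, then $b-a=2b$.
So we may assume that $b=ja$ with $2\leq j\leq k-2$, where $k$ is the order of $a$.

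Some Hamiltonian cycle $C$ traverses the path $(0,a,\dots,(k-1)a)$.
Indeed, if $\langle a\rangle=\Gamma$, take $[a^k]$.
Otherwise, apply \cref{lem:family} to $a$ and any element of $S\setminus\langle a\rangle$, and reverse and translate one of the resulting cycles.
At each vertex of $\langle a\rangle$, one of the two steps of $C$ is $a$, and the other is $a$ or lies outside $\langle a\rangle$.
By \cref{lem:corner,lem:outside}, $C$ has no corner in $\langle a\rangle$.

Since $ja\in S$, we obtain another Hamiltonian cycle $C'$ by replacing the above path with
\[
\bigl(0,\quad ja,(j-1)a,\dots,a,\quad (j+1)a,\dots,(k-1)a\bigr).
\]
Every vertex outside $\langle a\rangle$ has the same neighbors on $C$ and on $C'$, so the two cycles have the same corners outside $\langle a\rangle$.
As $c(C')=c(C)$, the cycle $C'$ has no corner in $\langle a\rangle$ either.
It enters the vertex $ja$ with step $b$ and leaves it with step $-a$, so $b-a\in 2S$ by \cref{lem:corner}.
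\end{proof}

The theorem now follows by counting.

\begin{proof}[Proof of \cref{thm:main}]
The graph $C_n$ has only one Hamiltonian cycle, and every vertex permutation of $K_n$ is an automorphism. So both graphs lie in $\mH$.

Conversely, let $G\in\mH$ and let $d:=|S|$ be its degree.
If $d\leq 2$, then $G$ is a cycle, so assume $d\geq 3$.
Set $D:=S-S=S+S$.
By \cref{lem:difference}, we have $D=2S\cup\{0\}$ and hence $|D|=d+1$.

We claim that $D$ is a subgroup of $\Gamma$.
Let $x=s-t\in D$ with $s,t\in S$.
The sets $S+s$ and $S+t$ are $d$-element subsets of $D$, so they share at least $d-1$ elements.
Translating by $-t$, we see that $S+x$ misses at most one element of $S$.
Since $d\geq 3$, it follows that $S+x$ and $S+y$ intersect for all $x,y\in D$.
This means that $x-y\in S-S=D$, which proves the claim.

As $D$ contains the generating set $2S$, we obtain $D=\Gamma$.
Thus $n=d+1$, and $G$ is complete.
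\end{proof}


\section{Conclusion and future work}

We reproved the classification of Hamiltonian-transitive Cayley graphs of abelian groups of odd order.
Hamiltonian transitivity entered only through \cref{obs:invariant}, so the proof also shows how to tell the cycles apart.
Every such Cayley graph other than $C_n$ and $K_n$ has two Hamiltonian cycles that differ in their number of corners, or of which exactly one has three consecutive corners.

We did not treat groups of even order, for which~\cite{BBLV} gives a partial classification and conjectures a complete one.
There, doubling is not injective, and corners can be uninformative: in a hypercube, every vertex is a corner of every Hamiltonian cycle.
It would be interesting to know whether a finer local invariant, combined with moving detours, settles this conjecture.


\end{document}
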